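\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\acc}{\mathrm{acc}}
\newcommand{\rej}{\mathrm{rej}}
\newcommand{\done}{\textsf{done}}
\newcommand{\veto}{\textsf{veto}}
\newcommand{\silent}{\textsf{silent}}

\title{Self-Enforcing Intellectual Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent An information good is traded through bilateral bargaining on a network, and anyone who obtains it can resell it. We show that with frequent offers and at least two buyers, every division of the social surplus can be approximated in equilibrium on every connected network. In particular, the original seller can capture all of it. This remains true when offers, payments, and resales are seen only by the two parties involved, provided that agents can make unverifiable public announcements. If buyers' values are also private, then on a class of networks that includes the complete one, the seller can earn the revenue of an optimal mechanism up to a loss that is exponentially small in the number of buyers.
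\end{abstract}

\section{Introduction}

Whoever buys a piece of information can compete with the person who sold it. Since \citet{arrow}, this has been a leading argument for intellectual property, and bargaining theory has supported it. In the solutions studied by \citet{polanski} and \citet{manea}, a seller earns nothing on any link that lies on a cycle of the trading network. On the complete network, \citet*{acl}, henceforth ACL, show that no Markovian equilibrium gives her more than her bargaining share of one buyer's value.

ACL also construct a prepay equilibrium in which the seller obtains her bargaining share from every buyer, as she would in separate negotiations with resale prohibited. They ask whether another equilibrium could do better, and note that an answer requires a non-cooperative model. Their construction also relies on a complete network, publicly observed transactions, and known values. The last two assumptions remove much of what makes copying hard to control. Resale is usually hidden. And a seller who does not know buyers' values profits by excluding some of them, which leaves customers for resellers. We ask how much a seller can earn in the face of these difficulties without any legal protection.

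\paragraph{Framework and Results:}
Linked agents meet at random, and one of them makes an offer involving money, the good, or both. Nobody can commit to future behavior. We study the frequent-offer limit and obtain three results.

First, suppose that transactions are public. On every connected network with at least two buyers, the limit equilibrium payoffs are exactly the nonnegative vectors that sum to at most the social surplus (Proposition~\ref{prop:open}). So the answer to ACL's question is yes. The seller can obtain the entire surplus, however weak her bargaining position and however many intermediaries separate her from the buyers.

Second, the same payoffs are attainable when every transaction is secret (Theorem~\ref{thm:secret}). Third parties do not observe offers, payments, or who holds the good. They hear only cheap talk.

Third, suppose that values are private as well, that the seller is linked to every buyer, and that every buyer has someone to resell to. Then the seller can earn the revenue of an optimal mechanism, less a term that is exponentially small in the number of buyers (Theorem~\ref{thm:private}). Full commitment and a perfectly enforced ban on resale would add almost nothing to her best equilibrium payoff. In this equilibrium, low-value buyers go without the good for a long time, although many agents hold it and could sell it to them unobserved.

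The common idea is that unserved demand can pay for enforcement. An agent who turns down an unscheduled offer receives a \emph{bounty}, financed by prepayments from the buyers who still lack the good. A bilateral deal serves one buyer, whereas the bounty draws on several. Hence no profitable offer is worth accepting.

\paragraph{Related Literature:}
The closest paper is ACL, from which we take the market and the idea of collecting payments before releasing the good. They, like \citet{polanski} and \citet{manea}, impose Nash bargaining in each meeting. Our equilibria belong to the strategic game and, unlike the prepay equilibrium, use off-path rewards and punishments. \citet{antonyao}, \citet{baccara}, and \citet{henry} describe other ways for an unprotected innovator to earn rents, which work through competition in a product market.

Rewarding a player for rejecting a deviant offer goes back to Shaked's three-player example \citep[see][]{sutton}. It is used in markets by \citet{rw} and in networks by \citet{abreumanea}. Dividing surplus through voluntary up-front payments is familiar from \citet{levin}. \citet{ausubel} show that a durable-good monopolist can approach her commitment profit, but there only the monopolist can sell. Here every customer must be restrained too.

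Our treatment of secret trade borrows the cross-checking of reports from \citet{bpk}. It also ranks trembles to control off-path beliefs, as in work on community enforcement such as \citet{nava}. The folk theorems for repeated games do not apply, because our game has a hidden and irreversible state: a secret sale cannot be undone, and it shrinks the demand that finances enforcement.

Finally, a good that reaches everyone once it is released is a public good. With private values, little can be collected for such a good in a large population \citep{guth,mp}. Theorem~\ref{thm:private} shows that a freely copied good need not be subject to this limit.

\section{Examples}\label{sec:examples}

Consider ACL's triangle. A seller $s$ and two buyers $b_1,b_2$ are all linked, each buyer has value $1$, and bargaining power is symmetric. The seller's limit payoff is at most $1/2$ in a Markovian equilibrium and is $1$ in the prepay equilibrium. We describe informally how she can get $2$, ignoring terms that vanish with frequent offers.

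\subsection{A Bounty Equilibrium}

Each buyer pays the seller $1$. She then gives the good to $b_1$, and competition delivers it to $b_2$ at a price of zero. Until both have paid, she waits.

Suppose that $b_2$ has paid and $b_1$ offers $0.9$ for the good. If the seller refuses, the collection starts over. Both buyers are willing to pay, since past payments are sunk, and so refusal is worth $2$ to her. Suppose instead that the seller offers $b_1$ the good early. If he refuses, she pays him $2$ and then recovers this sum by collecting from both buyers. Refusal is again worth $2$, and the proposer is again left with nothing. A deal between $s$ and $b_1$ is worth only $1$ to the pair, so neither can profitably tempt the other.

\subsection{Secret Meetings}

If $b_2$ cannot see the meeting, a bounty is awarded when $s$ and $b_1$ both announce that an offer was refused. The proposer is willing to confirm this, since a disputed report halts trade and also yields zero. The danger is that the pair might trade and then claim the bounty as well. In equilibrium, each party to an unreported sale vetoes all further payments, and neither can gain by relenting while the other vetoes. They cannot resell either, because an uninformed buyer attributes the halt to a false announcement and expects a bounty for refusing their offers.

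\subsection{Private Values}

Now let there be $n_B$ buyers, with independent values equally likely to be $1$ or $10$. A protected monopolist earns $5n_B$. An arrangement in which all buyers get the good at nearly the same time, as in the prepay equilibrium, earns at most $n_B+9\sqrt{n_B}$ (see Section~\ref{sec:private}). With bounties, the seller serves high-value buyers at once and low-value buyers much later. She earns $5n_B$, less an amount that tends to zero as $n_B$ grows.

\section{Model}

\paragraph{Environment:}
The set of agents is $A=S\cup B$, where $S\neq\emptyset$ is the set of initial sellers and $B$ is a set of $n_B\ge2$ buyers. Let $n=|A|$. The agents are the nodes of a connected undirected network. Sellers start out informed. Buyer $j$ starts out uninformed and gains $v_j>0$ when he becomes informed. Values are commonly known until Section~\ref{sec:private}. Each period $t=1,2,\ldots$ has three stages.

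\begin{enumerate}
\item \emph{Meeting.} One ordered pair $(i,k)$ of linked agents is drawn, with probability $\pi_{ik}>0$, independently of the past. Agent $i$ is the proposer and $k$ is the responder.
\item \emph{Bargaining.} The proposer passes or makes an offer $(\alpha,p)\in\{0,1\}\times P$, which the responder accepts or rejects. Here $p$ is a payment from $i$ to $k$, possibly negative. An accepted offer with $\alpha=0$ is \emph{executed}: the payment is made. An accepted offer with $\alpha=1$ is executed if exactly one of the two is informed, in which case the payment is made and the other becomes informed. Otherwise it is \emph{void} and nothing changes hands.
\item \emph{Talk.} All agents simultaneously post a public message. The messages are \silent, \done, \veto, and the ordered pairs of linked agents. Every message is free and always available.
\end{enumerate}
Payoffs are quasilinear, and period $t$ has weight $\delta^{t-1}$. We have $\delta=e^{-r\Delta}$ for a discount rate $r>0$ and period length $\Delta$, so the frequent-offer limit is $\delta\to1$.

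In the \emph{open market}, everyone observes the first two stages. In the \emph{secret market}, the two parties observe their meeting, the offer, the response, and whether the offer was executed. Any other agent observes only that he was not in the meeting.

\paragraph{Solution Concept:}
We use sequential equilibrium \citep{kw}. So that its definition applies directly, the set $P\subset\mathbb R$ of possible payments is finite. A fixed price grid can itself generate many equilibria as $\delta\to1$ \citep{vdsw}. We rule this out by requiring our results to survive every enlargement of $P$ at a given $\delta$.

\begin{definition}
A vector $u\in\mathbb R^A$ is \textbf{attainable} if for every $\varepsilon>0$ and all $\delta$ sufficiently close to $1$, there is a finite set $P_\delta$ such that, for every finite $P\supseteq P_\delta$, some sequential equilibrium has expected payoffs within $\varepsilon$ of $u$.
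\end{definition}

An agent secures zero by always passing and rejecting. Every attainable vector therefore lies in
\[
\mathcal U\equiv\Big\{u\in\mathbb R^A_+:\ \sum_{a\in A}u_a\le\sum_{j\in B}v_j\Big\}.
\]
Given consistent beliefs, it suffices to check one-shot deviations \citep{hjs}. This principle extends from finite games to ours because stage payoffs are bounded and discounted.

\section{The Bounty Solution}\label{sec:open}

\subsection{Preliminary Results}

Play is organized by a public \emph{state} $z$. A state specifies a set $M(z)\supseteq S$ of informed agents and \emph{schedules} an offer for some ordered pairs. It is followed by a state $z^+$ if a scheduled offer is executed, and by a state $z^0$ if nothing happens. Let $V(z)\in\mathbb R^A$ be the expected payoffs from $z$ when all scheduled offers are made and accepted and no others are made. Write $\nu(M)=|A\setminus M|$ for the number of uninformed agents.

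Each set $M\supseteq S$ has a \emph{default state} $z=Z(M)$, with $M(z)=M$ and $z^0=z$. If $\nu(M)\neq1$, it schedules nothing, so $V(Z(M))=0$. When $\nu(M)\ge2$ we call it a \emph{standstill}. If $A\setminus M=\{\ell\}$, the default state is the \emph{last sale}. It schedules the trades in the following lemma and has $z^+=Z(A)$.

\begin{lemma}\label{lem:last}
There are numbers $y>0$ and $\xi_i\ge0$, for each neighbor $i$ of $\ell$, with the following properties. Let $q=v_\ell-\delta y$. If $i$ sells at price $q$ when she proposes to $\ell$, and at price $\delta\xi_i$ when $\ell$ proposes to her, then $\ell$'s expected payoff is $y$ and $i$'s is $\xi_i$. Moreover:
\begin{enumerate}
\item $\delta\xi_i\le q$, and $y$ is bounded away from zero uniformly in $\delta$;
\item $y+\sum_i\xi_i$ is at most $v_\ell$ and tends to $v_\ell$ as $\delta\to1$;
\item if $\ell$ has at least two neighbors, then $q\to0$.
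\end{enumerate}
\end{lemma}

The proof is a calculation, given in the Appendix.

All other states are positions in plans. A \emph{plan} from $M$ is a finite list of steps, followed by the default state of the informed set that it reaches. At least two buyers must be uninformed at the start of each step. There are three kinds of step:
\begin{itemize}
\item a \emph{wait} schedules nothing and lasts one period, so that $z^0$ is the next position;
\item a \emph{payment} schedules an offer $(0,p)$ for one ordered pair;
\item a \emph{delivery} schedules the offer $(1,0)$ from one informed agent to one uninformed neighbor.
\end{itemize}
At a payment or delivery, $z^0=z$ and $z^+$ is the next position. If the pair is $(i,k)$ and execution yields the vector $g$ of current payoffs, then
\begin{equation}\label{eq:step}
V(z)=\beta_{ik}\big[g+\delta V(z^+)\big],\qquad \beta_{ik}\equiv\frac{\pi_{ik}}{1-\delta+\delta\pi_{ik}}\le1,
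\end{equation}
and $\beta_{ik}\to1$. A \emph{pause of factor} $\gamma\in(0,1]$ is the shortest run of waits whose total discount factor is at most $\gamma$. That discount factor tends to $\gamma$ as $\delta\to1$.

A plan is \emph{voluntary} if $V(z)\ge0$ at all its positions. Its \emph{value} is $V$ at its first position. The next lemma moves money across the network without trusting intermediaries: each of them pays first and is reimbursed afterwards.

\begin{lemma}\label{lem:shares}
Take a voluntary plan whose value has coordinate sum $W$, and shares $\sigma\in\mathbb R^A_+$ that sum to $1$. By inserting $2(n-1)$ payments at the front, along the links of any given spanning tree, one obtains a voluntary plan with value $\beta W\sigma$, where $\beta\to1$ as $\delta\to1$.
\end{lemma}

\begin{proof}
Insert a payment $p\in[0,\delta V_i(z)]$ from $i$ to a neighbor $k$ in front of a position $z$. By \eqref{eq:step}, this moves $p/\delta$ of $i$'s value to $k$ and then multiplies all values by $\delta\beta_{ik}$. Values stay nonnegative. Root the tree. Working from the leaves to the root, move each agent's entire value to his parent. Then, working outward, move to each child the fraction of the total that $\sigma$ assigns to the child's subtree. The factor $\beta$ is a product of $2(n-1)$ terms $\delta\beta_{ik}$.
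\end{proof}

\begin{definition}
Let $\nu(M)\ge2$ and let $(i,k)$ be an ordered pair of linked agents. A \textbf{bounty} is a voluntary plan from $M$, with first position $R_{ik}(M)$, such that $V_a(R_{ik}(M))=0$ for all $a\ne k$ and, if exactly one agent $j\in\{i,k\}$ is uninformed,
\begin{equation}\label{eq:bounty}
\delta V_k(R_{ik}(M))>v_j+\delta V_i(Z(M\cup\{j\}))+\delta V_k(Z(M\cup\{j\})).
\end{equation}
A \textbf{scheme} consists of a bounty for each such $(i,k,M)$ and an initial state $z_1$, which is either $Z(S)$ or the first position of a voluntary plan from $S$. When $\nu(M)\le1$, we set $R_{ik}(M)=Z(M)$.
\end{definition}

A scheme has finitely many states. We take $P_\delta$ to be the set of payments in its scheduled offers.

\begin{lemma}\label{lem:scheme}
For every $u\in\mathcal U$ there are schemes, one for each $\delta$ close to $1$, with $V(z_1)\to u$.
\end{lemma}

\begin{proof}
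Let $\nu(M)\ge2$. Since the network is connected, there is a plan from $M$ that makes deliveries until one buyer is left. Call it a \emph{full release}. It is voluntary, and by Lemma~\ref{lem:last} its total value tends to $\sum_{j\notin M}v_j$. Use Lemma~\ref{lem:shares} to give all of this to $k$.

We check \eqref{eq:bounty}. If $\nu(M)\ge3$, the right side is $v_j$. If $A\setminus M=\{j,\ell\}$, it is at most $v_j+v_\ell-y$, where $y$ is bounded away from zero. In both cases \eqref{eq:bounty} holds for $\delta$ close to $1$.

If $u=0$, let $z_1=Z(S)$. Otherwise apply Lemma~\ref{lem:shares} to a full release from $S$, with shares proportional to $u$, and put a pause of factor $\sum_a u_a/\sum_j v_j$ in front.
\end{proof}

\subsection{Equilibrium Payoffs in the Open Market}

Fix a scheme, a state $z$ with $M=M(z)$, and a meeting $(i,k)$. For a given offer, let $g$ and $M'$ be the current payoffs and the informed set that acceptance would produce if the informed set were $M$. We attach the following consequences to the meeting.
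\begin{center}
\begin{tabular}{lll}
\hline
Outcome & Next state & Payoffs\\
\hline
Pass, or scheduled offer rejected & $z^0$ & $\delta V(z^0)$\\
Scheduled offer accepted & $z^+$ & $g+\delta V(z^+)$\\
Unscheduled offer rejected & $R_{ik}(M)$ & $V^{\rej}\equiv\delta V(R_{ik}(M))$\\
Unscheduled offer accepted & $Z(M')$ & $V^{\acc}\equiv g+\delta V(Z(M'))$\\
\hline
\end{tabular}
\end{center}
For the secret market we use a variant of these payoffs in which $V^{\acc}\equiv g$ whenever $M'\ne M$.

The \emph{bargaining rule} is as follows. The proposer makes the scheduled offer if there is one, and otherwise passes. The responder accepts a scheduled offer. He accepts an unscheduled offer if and only if $V^{\acc}_k>V^{\rej}_k$.

\begin{lemma}\label{lem:bargain}
Under either version of these payoffs, neither party gains by departing from the bargaining rule. Moreover, when $\nu(M)\ge2$, the rule accepts an unscheduled offer only if $p>0$, and accepts one that would inform the proposer $i$ only if $p>v_i$.
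\end{lemma}

\begin{proof}
A scheduled offer gives each party at least his coordinate of $\delta V(z^0)$. In a plan, this holds because $g+\delta V(z^+)=V(z)/\beta_{ik}$ and $V(z)\ge0$. In a last sale, the responder is indifferent and the proposer gains $q-\delta\xi_a\ge0$, where $a$ is the informed party. The response to unscheduled offers is optimal by definition. It remains to consider a proposer who makes one.

If it is rejected, he gets $V^{\rej}_i\le\delta V_i(z^0)$: the left side is zero when $\nu(M)\ge2$, and the two sides coincide otherwise. Suppose it is accepted, so that $V_k^{\acc}>V_k^{\rej}$. If it informs the last buyer $\ell$, the proposer gets less than $v_\ell-V_k^{\rej}$, which is his payoff from the scheduled offer. In every other case,
\[
V_i^{\acc}+V_k^{\acc}\le V_i^{\rej}+V_k^{\rej}.
\]
This follows from \eqref{eq:bounty} if the offer informs someone, and from $V(Z(M))\le V(R_{ik}(M))$ if it does not. Hence $V_i^{\acc}<V_i^{\rej}$, and the proposer does not gain.

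Finally, let $\nu(M)\ge2$. If the offer informs nobody, then $V_k^{\acc}$ is $p$ or $0$, while $V_k^{\rej}\ge0$. If it informs $j$, then acceptance and \eqref{eq:bounty} give $p+v_j\mathbf 1\{j=k\}>v_j$.
\end{proof}

\begin{proposition}\label{prop:open}
In the open market, the set of attainable payoffs is $\mathcal U$.
\end{proposition}

\begin{proof}
Given a scheme, let agents follow the bargaining rule, update the state as in the table, post \silent, and ignore messages. Continuation payoffs are then those in the table. By Lemma~\ref{lem:bargain}, no one-shot deviation is profitable. The profile is subgame perfect, and it is sequential because past moves are observed. Its payoffs are $V(z_1)$. Now apply Lemma~\ref{lem:scheme}.
\end{proof}

This proof also works when $P$ is a bounded interval containing $P_\delta$. It covers ACL's conventions as well, under which money moves only between informed and uninformed agents and bargaining power depends on who is informed. On their complete network those links contain a spanning tree, and nothing above requires $\pi$ to be the same for different informed sets.

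\section{Secret Resale}\label{sec:secret}

We now show that none of this requires transactions to be observed.

\begin{theorem}\label{thm:secret}
For every connected network with at least two buyers, and all positive values and meeting probabilities, the set of attainable payoffs in the secret market is $\mathcal U$. In particular, any one seller can attain the entire surplus $\sum_{j\in B}v_j$.
\end{theorem}

\subsection{Preliminary Results}

Fix a scheme. The state now evolves with the messages, so $M(z)$ is a public record that may be wrong. The state after $z$ is given by the first applicable rule:
\begin{enumerate}
\item[(i)] $z^+$, if both members of a pair that has a scheduled offer at $z$ post \done;
\item[(ii)] $z^0$, if everyone posts \silent;
\item[(iii)] $R_{ik}(M(z))$, if $i$ and $k$ both post $(i,k)$ and everyone else posts \silent;
\item[(iv)] $Z(M(z))$ otherwise.
\end{enumerate}
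A period \emph{records a transfer} if $M(z)$ grows at its end.

\begin{definition}
A period is \textbf{accurate} if either (a) it records no transfer and nobody becomes informed in it, or (b) a scheduled offer with $\alpha=1$ is executed in it and both parties post \done. A history is \textbf{accurate} if all its completed periods are. It is \textbf{stalled} if it has a first inaccurate period $\tau$, with state $z_\tau$, and the state has been $Z(M(z_\tau))$ ever since the end of that period.
\end{definition}

A history may end in the middle of a period; its classification depends only on the completed ones. In an accurate history, the true informed set at the start of each period is $M(z)$. In a stalled history, period $\tau$ recorded nothing, so the good changed hands in that period without being recorded.

Call an information set \emph{trusting} if it contains an accurate history. Call it an \emph{insider} set if it contains a stalled history but no accurate one. All other information sets are \emph{free}. We prescribe the following \emph{script}.

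\begin{itemize}
\item A trusting agent follows the bargaining rule, in its secret-market variant. After his own meeting $(i,k)$, he posts \done{} if a scheduled offer was executed, $(i,k)$ if an unscheduled offer was rejected, and \veto{} if an unscheduled offer was accepted. In every other case he posts \silent.
\item An insider passes, accepts an offer if and only if $p>0$, and posts \veto.
\end{itemize}

Our first lemma shows that a secret sale brings no further profit to either party.

\begin{lemma}\label{lem:stalled}
At a stalled history, every insider is informed. Suppose that from such a history onward all agents other than $a$ follow the script. Then, whatever $a$ does, the history remains stalled, and no other agent makes or accepts an offer that results in his paying a positive amount. If $a$ also follows the script, no offer is executed in any later period.
\end{lemma}

\begin{proof}
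Let $\tau$ be the first inaccurate period. Consider an uninformed agent. From period $\tau$ on, replace the bargaining in every meeting that does not involve him by a pass, and keep all messages. Any accepted offer with $\alpha=1$ in his own meetings was void because his partner was uninformed, and it remains void. The new history is accurate and he cannot distinguish it from the old one. So he is trusting.

No information set at a stalled history is free. The two parties to the transfer in period $\tau$ know that it was not recorded, so they are insiders. The state is a standstill or a last sale.

In a standstill, nothing is scheduled, and one of those two parties is not $a$ and posts \veto. Rule (iv) applies and the state is unchanged. Agents other than $a$ pass, and by Lemma~\ref{lem:bargain} and the script they accept only offers with $p>0$.

In a last sale, everyone has been informed since period $\tau$, so no offer with $\alpha=1$ can be executed. Thus nobody other than $a$ posts \done, and rules (ii)--(iv) all leave the state unchanged. Agents other than $a$ make no offers with $\alpha=0$ and accept them only if $p>0$.

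The last claim follows because every scripted proposer either passes or makes an offer that cannot be executed.
\end{proof}

The second lemma supplies beliefs, together with behavior at free information sets. Each agent believes that the record was accurate for as long as his own observations permit. The proof is in the Appendix.

\begin{lemma}\label{lem:beliefs}
For every finite $P\supseteq P_\delta$, there are a strategy profile that follows the script and a consistent belief system such that:
\begin{enumerate}
\item no one-shot deviation is profitable at a free information set;
\item if an information set contains a history whose first $\tau$ periods are completed and accurate, beliefs there are concentrated on such histories;
\item a trusting agent outside the current meeting believes that its two parties have followed the script in the current period.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:secret}}

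Take the strategies and beliefs of Lemma~\ref{lem:beliefs}. At the start of a period, the script yields payoffs $V(z)$ after an accurate history and, by Lemma~\ref{lem:stalled}, zero after a stalled one. We check one-shot deviations at trusting and insider sets.

\smallskip\noindent\textbf{Insiders.}
The information set contains a stalled history, with first inaccurate period $\tau$, say. By part 2 of Lemma~\ref{lem:beliefs}, the agent is sure that all periods before $\tau$ were accurate. He knows that some period was not, and that the state has been $Z(M(z_\tau))$ since the end of period $\tau$. So he is sure that the history is stalled.

By Lemma~\ref{lem:stalled}, he is informed, no offer of his can raise money, and his continuation payoff from the next period is zero whatever he does now. Passing, accepting exactly when $p>0$, and vetoing are therefore optimal.

\smallskip\noindent\textbf{Trusting agents at the talk stage.}
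The agent is sure that the history is accurate, and hence that everyone is trusting. Let $M=M(z)$. Suppose first that he was in the meeting.
\begin{itemize}
\item If a scheduled offer was executed, \done{} leads to $z^+$, where his value is nonnegative. Any other message leads to $Z(M)$ and gives him zero. After a payment this is because $Z(M)$ is a standstill, and after a transfer of the good it is because the history stalls.
\item If an unscheduled offer was accepted, his partner vetoes, and the next state is $Z(M)$ whatever he posts.
\item Otherwise, the scripted message leads to $z^0$ or $R_{ik}(M)$, and any other message leads to $Z(M)$. The history stays accurate in either case, and $V(Z(M))$ is no larger than $V(z^0)$ or $V(R_{ik}(M))$.
\end{itemize}
Suppose he was not in the meeting. By part 3 of Lemma~\ref{lem:beliefs}, he believes that either a scheduled offer was executed or the proposer passed. In the first case his message is irrelevant. In the second, breaking silence replaces $z^0$ by $Z(M)$, which does not help him.

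\smallskip\noindent\textbf{Trusting agents at the bargaining stage.}
Given scripted messages, an accepted unscheduled offer that informs someone stalls the history, and so yields only its current payoffs $g$. Every other outcome leaves the history accurate and leads to the state shown in the table. These are the payoffs of the secret-market variant, so Lemma~\ref{lem:bargain} applies.

\smallskip
Thus every scheme yields a sequential equilibrium with payoffs $V(z_1)$. Lemma~\ref{lem:scheme} completes the proof. \qed

\section{Private Values}\label{sec:private}

Suppose now that there is one seller $s$, that she is linked to every buyer, and that every buyer is linked to at least one other buyer. Values are private and are drawn independently from a common distribution with support $0<\theta_1<\dots<\theta_L$. In a period $0$ of cheap talk, the buyers simultaneously and publicly report values. The game then proceeds as before. Let
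\[
\Pi^*=\max_p\ p\Pr(v_j\ge p),
\]
and let $p^*$ be a maximizer, which lies in the support.

Consider any mechanism in which buyers can secure zero, including one with commitment and a ban on resale. Let $X_j$ be the discount factor at which buyer $j$ becomes informed, or zero if he never does. In equilibrium, $X_j$ and his discounted net payment define an incentive compatible and individually rational mechanism for one buyer. No such mechanism earns more than the best posted price \citep{myerson,rz}. So the seller's expected payoff is at most $n_B\Pi^*$.

Prepayment alone falls far short of this bound. Buyer $j$'s expected payment is at most $\mathbb E[\varphi(v_j)X_j]$, where $\varphi$ is the usual virtual value, whose mean is $\theta_1$. If all the $X_j$ are equal, revenue is at most
\[
\mathbb E\Big[\Big(\sum_j\varphi(v_j)\Big)^+\Big]\le n_B\theta_1+\sqrt{n_B\operatorname{Var}\varphi}.
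\]
This is the familiar public-good bound. To earn substantially more than the lowest value per buyer, the seller must keep the good from some buyers while others hold it.

\begin{theorem}\label{thm:private}
There are constants $c>0$ and $n_0$, depending only on the distribution of values, such that the following holds whenever $n_B\ge n_0$. In both the open and the secret market, some attainable payoff vector gives the seller at least
\[
n_B\Pi^*-e^{-cn_B}.
\]
\end{theorem}

The proof is in the Appendix. After the reports, agents play a scheme for the reported values. Buyers who report at least $p^*$ are served almost at once and pay about $p^*$. The others are served after a long pause.

The new difficulty is that bounties are paid for by serving the excluded buyers. A high-value buyer could report a low value, provoke a bounty, and then obtain the good at his reported value. We therefore finance each bounty by serving a fixed number of buyers \emph{other than the proposer}, after a pause that halves its value. A buyer can still provoke bounties repeatedly until few buyers remain uninformed. But the number of pauses that this takes is proportional to the number of excluded buyers, so his gain is exponentially small. The seller concedes this gain on the equilibrium path, and it accounts for the loss in the theorem.

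\section{Conclusion}

With known values, the possibility of resale places no ceiling on a seller's equilibrium profit below the social surplus, whatever the network and even if resale is secret. With private values, on the networks of Section~\ref{sec:private}, its cost to her is exponentially small. The low profits found in earlier work therefore rest on restrictions to behavior, such as Markovian play or Nash bargaining in every meeting.

These results describe what equilibrium permits, and they leave a role for the law in selecting among equilibria: the same market also has equilibria in which the seller earns nothing. Our construction asks some agents to report truthfully when they are indifferent, and it is not immune to joint deviations or renegotiation. It also uses a public channel for cheap talk, and assumes that in the secret market an agent can demonstrate possession only by handing over the good. We do not know which networks allow full appropriation when all communication is bilateral.

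\appendix
\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:last}]
Sums run over the neighbors of $\ell$. Let $\Lambda=\sum_i(\pi_{i\ell}+\pi_{\ell i})$. With $q=v_\ell-\delta y$, the numbers $\xi_i$ and $y$ are the expected payoffs if and only if
\[
\xi_i=\pi_{i\ell}\,q+(1-\Lambda+\pi_{\ell i})\,\delta\xi_i,\qquad
(1-\delta)y=\sum_i\pi_{\ell i}(q-\delta\xi_i).
\]
Define
\[
\mu_i=\frac{\pi_{i\ell}}{1-\delta+\delta(\Lambda-\pi_{\ell i})}\le\frac{\pi_{i\ell}}{\Lambda-\pi_{\ell i}}\le1,
\qquad H=\sum_i\pi_{\ell i}(1-\delta\mu_i).
\]
The equations are solved by
\[
q=\frac{(1-\delta)v_\ell}{1-\delta+\delta H},\qquad y=\frac{Hv_\ell}{1-\delta+\delta H},\qquad \xi_i=\mu_iq.
\]
Clearly $\delta\xi_i\le q$. Since $H\ge(1-\delta)\sum_i\pi_{\ell i}$, we have $y\ge\frac12v_\ell\sum_i\pi_{\ell i}$. Trade occurs with probability $\Lambda$ in each period, so $y+\sum_i\xi_i=\Lambda v_\ell/(1-\delta+\delta\Lambda)$, which gives part 2. If $\ell$ has at least two neighbors, then $\pi_{i\ell}<\Lambda-\pi_{\ell i}$. Hence $H$ is bounded away from zero and $q\to0$.
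\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:beliefs}]
\noindent\textbf{Trembles.}
Give each departure from the script a cost. The cost is $4$ if a trusting agent makes an unscheduled offer or fails to post a scripted \done. It is $1$ for every other departure. Scripted actions and actions at free sets cost nothing. Let $\chi_t(h)$ be the total cost in period $t$ of history $h$. It is an integer no larger than $4(n+2)$. Put $N=4(n+2)+2$ and
\[
C(h)=\sum_tN^{-t}\chi_t(h).
\]
Then $C$ orders histories lexicographically: at the first period in which two histories have different costs, the cheaper one has the smaller $C$.

For small $\varepsilon>0$, let $\omega=1/|\log\varepsilon|$. At trusting and insider sets in period $t$, let each action of cost $\chi>0$ have probability $\omega\,\varepsilon^{\chi N^{-t}}$, and give the rest to the scripted action. At free sets, require every action to have probability at least $\omega$. For any such profiles, each fixed history $h$ has probability $\varepsilon^{C(h)+o(1)}$ as $\varepsilon\to0$.

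\smallskip\noindent\textbf{Parts 1 and 3.}
Fix $\varepsilon$. The permitted behavior at the countably many free sets forms a compact convex product of simplices. Each information set is finite and has probability bounded away from zero. So its owner's conditional expected payoff is continuous in the product topology and, by perfect recall, affine in his mixed action at that set. The fixed point theorem of \citet{glicksberg} yields a profile in which each free set's mixed action is optimal among the permitted ones.

Take a sequence $\varepsilon\to0$ along which strategies and beliefs converge at every information set. The limit is consistent and follows the script. An action that is strictly suboptimal at a free set in the limit eventually has probability $\omega$, and so has probability zero in the limit. This proves part 1.

An agent outside the meeting learns nothing about the current bargaining, and the probability of a tremble in it tends to zero. So part 3 follows once part 2 shows that a trusting agent is sure of an accurate history.

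\smallskip\noindent\textbf{Part 2.}
Limit beliefs at an information set $I$ of agent $a$ are concentrated on the histories that minimize $C$ over $I$. Suppose that $h'\in I$ is accurate through period $\tau$, and that $h\in I$ has its first inaccurate period at $t\le\tau$. We show that $h$ is not a minimizer.

Period $t$ begins with the same state and the same true informed set in $h$ and $h'$, and everyone is trusting throughout that period. If $a$ had been in its meeting, he would have observed every move in it. The period would then be identical in $h$ and $h'$, which it is not. So $a$ was outside the meeting.

Let $D$ be the number of messages other than \silent{} in period $t$. At least $D-2$ of them come from outside the meeting, and each of those costs $1$. Consider period $t$ of $h$.
\begin{itemize}
\item If it contains a departure of cost $4$, its cost is at least $D+2$.
\item If it does not, then any offer was scheduled, and any executed offer was followed by \done{} from both parties. Since the period is inaccurate, it must record a transfer although no offer was executed. Everyone should then have posted \silent, so its cost is at least $D$.
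\end{itemize}

We now find a cheaper accurate period with the same messages and with $a$ outside the meeting. If period $t$ records no transfer, we are in the first case. Let the pair that met in $h'$ meet, and let the proposer pass. This costs at most $D+1$. If period $t$ records a transfer, use period $t$ of $h'$ itself. There a scheduled offer is executed and both parties post \done, so the cost is $D-2$.

Form a history from the periods of $h$ before $t$, this replacement period, and the moves of $h'$ after period $t$. The true informed set at the end of period $t$ is the same as in $h'$, so the same later offers are executed. The new history therefore lies in $I$, and it has a smaller $C$ than $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:private}]
Fix an integer $\kappa$ with $\kappa\theta_1>2\theta_L$, so that $\kappa\ge3$, and suppose $n_B\ge2\kappa$. Fix $\eta\in(0,1/2)$ smaller than $\theta_1$ and than every gap $\theta_{l+1}-\theta_l$. Terms written $o(1)$ vanish as $\delta\to1$, uniformly in $P$ and in the path of play. Every buyer has at least two neighbors, so all scheduled last-sale prices are $o(1)$ by Lemma~\ref{lem:last}.

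\smallskip\noindent\textbf{Step 1: A strictly truthful mechanism.}
For reports $\hat v$, let $K$ be the number of reports below $p^*$. Define
\[
\rho=1-\eta+\eta\,\frac{\sum_j\hat v_j}{n_B\theta_L},\qquad
\gamma(K)=\min\{1,\,2^{\,2-\lfloor K/\kappa\rfloor}\}.
\]
Note that $1/2<\rho\le1$. Let $\gamma_j=1$ if $\hat v_j\ge p^*$ and $\gamma_j=\gamma(K)$ otherwise, and put $x_j=\rho\gamma_j$.

Fix the other buyers' reports. Write $x^l$ for the value of $x_j$ when $j$ reports $\theta_l$, and set $x^0=0$. The sequence $x^l$ is strictly increasing. For the report $\theta_l$, define
\[
T_j=\sum_{m\le l}(x^m-x^{m-1})(\theta_m-\eta),\qquad f_j=T_j/x_j\in(0,\hat v_j).
\]
Then $x_jv_j-T_j=\sum_{m\le l}(x^m-x^{m-1})(v_j-\theta_m+\eta)$. The terms are positive when $\theta_m\le v_j$ and negative otherwise. So the truthful report uniquely maximizes $x_jv_j-T_j$, and the maximum is positive.

\smallskip\noindent\textbf{Step 2: A scheme for each profile of reports.}
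Treat the reports as the values. The initial plan consists of:
\begin{enumerate}
\item a pause of factor $\rho$;
\item a payment of $\gamma_jf_j$ from each buyer $j$ to $s$;
\item deliveries from $s$ to the buyers who reported at least $p^*$;
\item a pause of factor $\gamma(K)$;
\item deliveries from $s$ to the other buyers.
\end{enumerate}
The very last delivery is omitted, so that the plan ends in a last sale. The second pause is empty unless $K\ge3\kappa$, so at least two buyers are uninformed at every step. Since $f_j<\hat v_j$, the plan is voluntary for $\delta$ close to $1$. Its value tends to $x_j\hat v_j-T_j$ for buyer $j$ and to $\sum_jT_j$ for the seller.

In constructing bounties, always apply Lemma~\ref{lem:shares} to the star rooted at $s$. Positive payments in $R_{ik}(M)$ then go only to $s$ or $k$.

If $2\le\nu(M)<2\kappa$, use the bounty from Lemma~\ref{lem:scheme}, and call it a \emph{final bounty}. In it, each uninformed buyer $j$ makes a payment of $\hat v_j+o(1)$ before any delivery.

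If $\nu(M)\ge2\kappa$, start with a plan in which $s$ delivers to $\kappa$ uninformed buyers other than the proposer $i$. This plan ends in a standstill. Give its whole value to $k$ by Lemma~\ref{lem:shares}, and put a pause of factor $1/2$ in front. Call the result a \emph{partial bounty}. Its limit value to $k$ is at least $\kappa\theta_1/2$, so for $\delta$ close to $1$,
\begin{equation}\label{eq:partial}
\delta V_k(R_{ik}(M))>\theta_L.
\end{equation}
This implies \eqref{eq:bounty}, because $Z(M\cup\{j\})$ is a standstill. We have thus defined a scheme. Let $P_\delta$ contain the payments of all these schemes.

\smallskip\noindent\textbf{Step 3: Play after the reports.}
The script calls for truthful reports, followed by the strategies of Section~\ref{sec:open} or~\ref{sec:secret} for the resulting scheme. The later information sets of a buyer who has lied are free. Call period $0$ accurate if all reports are true, and require this of accurate and stalled histories. In the proof of Lemma~\ref{lem:beliefs}, give a false report cost $1$ in period $0$. The same construction of trembles and of behavior at free sets applies in the open market.

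Period $0$ comes first in the lexicographic order. Hence an agent who has not lied is always sure that all reports were true. Among histories with true reports, the earlier arguments are unchanged. So no one-shot deviation after period $0$ is profitable.

\smallskip\noindent\textbf{Step 4: Truthful reporting.}
Fix the others' values, and let buyer $j$ report $\hat v_j\ne v_j$ and then use any strategy. We claim that on every path his payoff is at most
\begin{equation}\label{eq:liar}
x_j(v_j-f_j)^++o(1),
\end{equation}
where $x_j$ and $f_j$ correspond to his false report.

The others behave as they would if his value were $\hat v_j$, so we may classify histories as though it were. In the secret market, the history then stays accurate or stalled. Indeed, $j$ cannot trigger rule (i) alone. If he denies a scheduled transfer or takes part in an unscheduled one, his partner's message brings rule (iv) into force, and Lemma~\ref{lem:stalled} applies from then on. Thus the others always follow the script. While $j$ is uninformed, the history is accurate and the others become informed only by scheduled offers.

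The others never make unscheduled offers, so $j$ is the proposer in every bounty that is triggered. He therefore receives no positive payment in any plan. By Lemmas~\ref{lem:bargain} and~\ref{lem:stalled} and the bargaining rule for $\nu(M)\le1$, his only possible receipt is one price of at most $q=o(1)$ in a last sale. This proves \eqref{eq:liar} if he never becomes informed. Otherwise there are three cases, where we count a last sale as part of the plan that led to it.

\emph{Case 1: He buys by an unscheduled offer when $\nu(M)\ge2\kappa$.} By \eqref{eq:partial} he pays more than $\theta_L$, so his payoff is at most $o(1)$.

\emph{Case 2: He obtains the good by a delivery or the last sale of the initial plan.} He has paid $\gamma_jf_j$ after the first pause. A further discount factor of at most $\gamma_j$ separates this payment from the good. His payoff is at most $\rho\gamma_j(v_j-f_j)^++o(1)$.

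\emph{Case 3: He buys by an unscheduled offer when $2\le\nu(M)<2\kappa$, or obtains the good by a delivery or the last sale of a final bounty.} This is the only remaining case, since partial bounties never serve him. By Lemma~\ref{lem:bargain} and Step 2, he has paid at least $f_j-o(1)$ by the time he is informed. Play must first have reached a state with fewer than $2\kappa$ uninformed buyers. It suffices to show that the discount factor is by then at most $x_j=\rho\gamma_j$.

Since $n_B\ge2\kappa$, some delivery has occurred. The first one followed the opening pause of the initial plan or of a partial bounty. So the discount factor is at most $\max\{\rho,1/2\}=\rho$, which suffices if $\gamma_j=1$.

Suppose $\gamma_j<1$, so that $K\ge3\kappa$. If the initial plan completed its second pause, the discount factor is at most $\rho\gamma_j$. Otherwise that plan was abandoned with at least $K$ buyers uninformed. A partial bounty informs at most $\kappa$ buyers, and does so only after its pause. Bringing the number of uninformed buyers below $2\kappa$ therefore takes at least $\lfloor K/\kappa\rfloor-1$ pauses of factor $1/2$. The discount factor is at most
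\[
2^{\,1-\lfloor K/\kappa\rfloor}=\gamma_j/2\le\rho\gamma_j.
\]
This proves \eqref{eq:liar}.

By Steps 1 and 2, the limit payoff from the truthful report strictly exceeds $x_j(v_j-f_j)^+$ for every false report. There are finitely many profiles of values and reports. So truthful reporting is optimal for $\delta$ close to $1$, and we have a sequential equilibrium.

\smallskip\noindent\textbf{Step 5: Revenue.}
For each $\eta$, the seller attains $\sum_j\mathbb E[T_j]$. Let $\eta\to0$. If $p^*=\theta_1$, then $T_j\to\theta_1=\Pi^*$, and there is no loss in the limit.

Otherwise let $\psi=\Pr(v_j<p^*)>0$, and let $K_{-j}$ be the number of other buyers with values below $p^*$. Then
\[
T_j\to\gamma(K_{-j}+1)\,\theta_1+\big(1-\gamma(K_{-j}+1)\big)\,p^*\,\mathbf 1\{v_j\ge p^*\}.
\]
The variable $K_{-j}$ is binomial and independent of $v_j$, and $\gamma(K)\le8\cdot2^{-K/\kappa}$. With $\zeta=1-\psi(1-2^{-1/\kappa})<1$, it follows that
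\[
\lim_{\eta\to0}\sum_j\mathbb E[T_j]\ge n_B\Pi^*\big(1-8\zeta^{\,n_B-1}\big).
\]
Choose $c\in(0,-\log\zeta)$, and then $n_0\ge2\kappa$ such that $8n_B\Pi^*\zeta^{\,n_B-1}<e^{-cn_B}$ for all $n_B\ge n_0$. A sufficiently small $\eta$ gives the result.
\end{proof}

\end{document}
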